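# A Short Proof of Vasiu's Purity Theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $O$ be a discrete valuation ring of mixed characteristic $(0,p)$ and ramification index $e$, and let $Y$ be a regular scheme, flat over $O$. Call an open subscheme $U\subset Y$ *large* if it contains $Y[1/p]$ and its complement has codimension at least $2$.

**Question 1.1.** Does every abelian scheme (resp., every $p$-divisible group) over every large open subscheme of $Y$ extend to $Y$?

If so, $Y$ is called *healthy* (resp., *$p$-healthy*) *regular*. An example of Raynaud and Gabber shows that the answer can be negative, and for $e\ge p$ it can be negative even for $Y=\operatorname{Spec}O[[t]]$ (see [VZ, Thm. 28]). This paper gives a short proof of the following theorem, which is [V, Thm. 1.3].

**Theorem 1.2.** *Suppose that $e=1$ and that $Y$ is regular and formally smooth over $O$. Then $Y$ is both healthy regular and $p$-healthy regular.*

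In dimension $2$ and for $p>2$, the theorem is due to Faltings, who deduced it from Raynaud's work [R2] (see [Mo, 3.6]). Vasiu [V] treated $p=2$ with the crystalline Dieudonné functor, and he passed from $p$-divisible groups to abelian schemes through toroidal compactifications. His induction on the dimension relied on an argument of [FC] that Vasiu and Zink later disproved [VZ, 5.1]. They proved the abelian half of the theorem, and the $p$-divisible half in dimension $2$, using the classification of finite flat group schemes by Breuil modules [VZ, Cor. 5]. The proof was completed by Gabber and Vasiu [GV, Cor. 1]. Starting from [VZ], they reach dimension $3$ by a constancy theorem for $p$-divisible groups on subsets of projective space, which rests on the theory of formal-rational functions. A separate induction, based on algebraization of vector bundles, handles higher dimensions. Both [VZ] and [GV] also cover many ramified rings.

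The proof below needs no classification of group schemes over a base of dimension greater than $1$, no formal geometry on projective spaces, no induction on the dimension, and no compactification. It has three steps.

*(i)* Over $W(k)[[t]]$ we apply Raynaud's result along *all* sections $t=a$. This makes Faltings' argument work for $p=2$ (Lemma 3.1).

*(ii)* The ring $W(k)[[x_1,\dots,x_d]]$ is an intersection of $d+1$ unramified complete regular local rings of dimension $2$ (Lemma 3.4). By (i), a certain homomorphism out of a universal deformation ring takes values in each of them, and hence in their intersection (Proposition 4.1).

*(iii)* An abelian scheme extends for elementary reasons after a substitution $x_j\mapsto cx_j$. Serre–Tate theory then lets us cancel the substitution (Proposition 4.2).

Several ideas are borrowed. The order valuation and a two-dimensional local ring of the blow-up of a regular curve occur in [GV, Prop. 2 and Lemma 2]. The idea of proving constancy on the exceptional divisor is also from [GV]; the intersection formula in (ii) is what allows us to work at the generic point of that divisor only. The use of deformation theory goes back to [FC], and Serre–Tate theory on Mumford's moduli scheme is used in [V, Prop. 4.1].

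Section 2 recalls the classical facts about $p$-divisible groups that we need. Section 3 proves the two lemmas, and Section 4 proves Theorem 1.2.

## 2. Classical Facts

Throughout, $k$ is an algebraically closed field of characteristic $p$, $W:=W(k)$, and $L:=W[1/p]$. A *finite group* over a scheme means a finite locally free commutative group scheme of $p$-power order. Duals are denoted by ${}^\vee$.

A regular local ring $(S,\mathfrak m)$ is *unramified* if $p\in\mathfrak m\setminus\mathfrak m^2$. Its completion is then a power series ring over a Cohen ring. Taking for $k$ an algebraic closure of $S/\mathfrak m$, we obtain a faithfully flat local homomorphism
$$S\to W[[x_1,\dots,x_d]],\qquad d=\dim S-1. \tag{1}$$

**Facts 2.1.** *(a) Tate's theorem* [T, Thm. 4]. Over a normal noetherian integral scheme whose function field has characteristic $0$, passage to the generic fibre is fully faithful on $p$-divisible groups.

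*(b) Raynaud's theorem on simple groups* [R2, 3.2.1, 3.3.2]. Let $G\to H$ be a homomorphism of finite groups over $W$ such that $G_L\to H_L$ is an isomorphism of simple group schemes. Then either $G\to H$ is an isomorphism, or $G$ is étale and $H$ is of multiplicative type. (The second case arises only for $p=2$.)

*(c) Universal deformations* ([I, 4.4, 4.8]; see also [CCO, 1.4.4]). Let $E$ be a $p$-divisible group over $k$. Let $S$ be a complete noetherian local $W$-algebra whose residue field $\kappa$ has characteristic $p$. A *deformation* of $E$ over $S$ is a $p$-divisible group $D$ over $S$ together with an isomorphism $E_\kappa\cong D_\kappa$. There is at most one isomorphism between two deformations. There is a deformation $\mathcal E$ over a power series ring $\Lambda$ over $W$ such that, for every such $S$, pulling back $\mathcal E$ is a bijection from local $W$-homomorphisms $\Lambda\to S$ to isomorphism classes of deformations over $S$.

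Fact (c) is often stated for $\kappa=k$, but the proof is the same for every $\kappa$. Indeed, for $S$ artinian and an ideal $J\subset\mathfrak m_S$ with $\mathfrak m_SJ=0$, the lifts from $S/J$ to $S$ of a homomorphism and of the corresponding deformation form compatible torsors under $\operatorname{Lie}E\otimes_k\operatorname{Lie}E^\vee\otimes_kJ$.

The next three statements are well known, and we include their short proofs.

**Lemma 2.2.** *Let $f:G\to H$ be a homomorphism of finite groups over $W$ such that $f_L$ is a closed embedding. If $G$ or $H^\vee$ is connected, then $f$ is a closed embedding.*

*Proof.* Being connected and having connected dual both pass to flat subgroups and to quotients. So we may replace $H$ by the schematic closure of $f(G_L)$. The closures of a composition series of $G_L=H_L$ give filtrations of $G$ and $H$ respected by $f$. On each graded piece, the hypothesis excludes the second case of 2.1(b). Hence $f$ is an isomorphism on the graded pieces, and so it is an isomorphism. $\square$

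**Lemma 2.3.** *Let $E,E'$ be $p$-divisible groups over $k$, and let $\kappa=k(u_1,\dots,u_d)$ be a field of rational functions. Then every homomorphism $E_\kappa\to E'_\kappa$ is defined over $k$.*

*Proof.* The $\mathbb Z_p$-module $P:=\operatorname{Hom}(E_\kappa,E'_\kappa)$ is finitely generated, as it is for $p$-divisible groups over any field. The group $(k^\times)^d$ acts on $\kappa$ by scaling the variables, and hence it acts on $P$. Being divisible, it acts trivially on each finite set $P/p^nP$, and therefore on $P$. Thus the matrices describing an element of $P$, in $k$-bases of the Hopf algebras of $E[p^n]$ and $E'[p^n]$, have entries in the fixed field, which is $k$. $\square$

**Lemma 2.4** (cf. [GV, Lemma 3])**.** *Let $U$ be a large open subscheme of a regular scheme $Y$, and let $D$ be a $p$-divisible group over $U$. Suppose that for each $y\in Y\setminus U$ there is a faithfully flat homomorphism from $\mathcal O_{Y,y}$ to a regular local ring $R$ such that the pull-back of $D$ extends to $\operatorname{Spec}R$. Then $D$ extends to $Y$.*

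*Proof.* Let $j:U\to Y$ be the inclusion. The sheaf $\mathcal F_n:=j_*\mathcal O_{D[p^n]}$ is coherent and reflexive, and its formation commutes with flat base change. By flatness, the preimage of $U$ in $\operatorname{Spec}R$ is large. Hence $\mathcal F_{n,y}\otimes R$ is the algebra of the $p^n$-torsion of the given extension, so it is free. Therefore $\mathcal F_n$ is locally free.

Homomorphisms of vector bundles extend uniquely from $U$ to $Y$. So the $G_n:=\operatorname{Spec}\mathcal F_n$ form an inductive system of finite groups extending $(D[p^n])_n$. The maps $G_n\to G_{n+1}[p^n]$ are isomorphisms, because they are so over $U$ and over each $R$. $\square$

## 3. Two Lemmas

The first lemma settles dimension $2$.

**Lemma 3.1.** *Let $f:G\to H$ be a homomorphism of finite groups over $W[[t]]$. If $f$ is a closed embedding over the punctured spectrum $U$, then it is a closed embedding.*

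*Proof.* By Nakayama's lemma, a homomorphism of finite groups over a local ring is a closed embedding if and only if its closed fibre is one.

Let $G^0$ be the identity component of $G$. Lemma 2.2, applied along $t=0$, shows that $G^0\to H$ is a closed embedding. The induced map $G/G^0\to H/G^0$ has kernel isomorphic to that of $f$. We may therefore assume that $G$ is étale, hence constant. Suppose that the closed fibre $f_k$ has a nonzero kernel. Replacing $G$ by a subgroup, we may assume that $G=\mathbb Z/p\mathbb Z$ and $f_k=0$.

Let $H^\mu\subset H$ be the dual of the maximal étale quotient of $H^\vee$. Then $H^\mu$ is a product of groups $\mu_{p^n}$, and $H/H^\mu$ has connected dual. Let $g:G\to H/H^\mu$ be induced by $f$, and for $a\in pW$ let $g_a$ be its specialization at $t=a$.

The closed fibre of $g_a$ is zero, so by Lemma 2.2 its generic fibre is not a closed embedding. As $G$ has order $p$, this generic fibre is zero, and so $g_a=0$ by flatness. Thus the matrix of $g^*$ on augmentation ideals has entries in $W[[t]]$ that vanish at every $a\in pW$. By Weierstrass preparation, these entries are zero.

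Hence $f$ factors through $H^\mu$. But $H^\mu$ has no nonzero point over a field of characteristic $p$. So $f$ vanishes at the point $\operatorname{Spec}k((t))$ of $U$, a contradiction. $\square$

**Corollary 3.2.** *Let $S$ be an unramified regular local ring of dimension $2$. Every $p$-divisible group $D$ over the punctured spectrum of $S$ extends to $S$.*

*Proof.* By (1) and Lemma 2.4, we may take $S=W[[t]]$. Finite reflexive $S$-modules are free, so taking direct images extends $(D[p^n])_n$ to an inductive system $(G_n)_n$ of finite groups over $S$. By Lemma 3.1, each $G_n\to G_{n+1}$ is a closed embedding. By the same lemma, so is the map $G_{n+1}/G_n\to G_{n+1}$ induced by $p^n$. Thus $G_n=G_{n+1}[p^n]$, and $(G_n)_n$ is a $p$-divisible group. $\square$

**Construction 3.3.** Let $R:=W[[x_1,\dots,x_d]]$ with $d\ge1$. Let $\mathfrak m$ be its maximal ideal and $F$ its field of fractions. Put
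$$x_0:=p-x_1-\dots-x_d .$$
Then $x_0,\dots,x_d$ is a regular system of parameters, and $R=W[[x_j:j\ne i]]$ for each $i\in\{0,\dots,d\}$. Write $\operatorname{gr}R=k[X_0,\dots,X_d]$, where $X_j$ is the initial form of $x_j$.

Let $v$ be the $\mathfrak m$-adic order valuation of $F$, and let $V$ be its valuation ring. For $n\ge0$, the space $\operatorname{gr}^nV$ consists of the homogeneous rational functions of degree $n$ in $k(X_0,\dots,X_d)$. In particular, the residue field of $V$ is $\kappa=k(X_1/X_0,\dots,X_d/X_0)$.

For each $i$, choose an index $l=l(i)\ne i$ and put
$$B_i:=R[x_j/x_l:j\ne i]\subset V.$$
This is a chart of the blow-up of the ideal $(x_j:j\ne i)$. That ideal is generated by a regular sequence and has quotient $W$. Hence $B_i/x_lB_i$ is the polynomial ring $W[T_j:j\ne i,l]$, where $T_j$ is the class of $x_j/x_l$. Define
$$R_i:=(B_i)_{(p,x_l)},\qquad C_i:=R_i/x_lR_i=W[T_j:j\ne i,l]_{(p)} .$$
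These rings have the following properties.

*(a) The ring $R_i$ is unramified regular of dimension $2$.* Indeed, it is a noetherian local domain, and $C_i$ is a discrete valuation ring with uniformizer $p$. Since $p\equiv x_i \pmod{x_lR_i}$, the pair $x_i,x_l$ is also a regular system of parameters.

*(b) The punctured spectrum $U_i$ of $R_i$ maps into every large open subscheme of $\operatorname{Spec}R$.* The only point of $U_i$ of characteristic $p$ is $pR_i$. This prime does not contain $x_l$, and $B_i[1/x_l]=R[1/x_l]$. So its image in $\operatorname{Spec}R$ has height $1$.

*(c) The ring $V$ dominates $R_i$, and the map of completions $\widehat R_i\to\widehat V$ is injective and preserves orders.* The map $B_i\to\kappa$ kills $p$ and $x_l$, and it sends the $T_j$ to the algebraically independent elements $X_j/X_l$. So $V$ dominates $R_i$, whose residue field is $\kappa_i=k(X_j/X_l:j\ne i)\subset\kappa$. As $X_i$ and $X_l$ are algebraically independent over $\kappa_i$, the map $\operatorname{gr}R_i\to\operatorname{gr}V$ is injective. This proves (c), and it shows that
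$$\operatorname{gr}\widehat R_i=\kappa_i[X_i,X_l]\subset k(X_j:j\ne i)[X_i]. \tag{2}$$

**Lemma 3.4.** *Inside $\widehat V$ we have $R=\widehat R_0\cap\dots\cap\widehat R_d$.*

*Proof.* Clearly $R$ lies in the intersection. Let $z$ be a nonzero element of the intersection, and let $n:=v(z)$. Write the initial form of $z$ as a fraction in lowest terms in $k(X_0,\dots,X_d)$. By (2), its denominator does not involve $X_i$, for any $i$. So the initial form is a homogeneous polynomial of degree $n$, and there is an $r\in\mathfrak m^n$ with $v(z-r)>n$. Now repeat the argument with $z-r$. Since $R$ is complete, we obtain $z\in R$. $\square$

## 4. Proof of Theorem 1.2

In the next two propositions we keep the notation of Construction 3.3, and $U$ is a large open subscheme of $\operatorname{Spec}R$.

**Proposition 4.1.** *Every $p$-divisible group $D$ over $U$ extends to $R$.*

*Proof.* By 3.3(a),(b) and Corollary 3.2, the pull-back of $D$ to $U_i$ extends to a $p$-divisible group $D_i$ over $R_i$. The pull-backs of $D_0,\dots,D_d$ to $V$ all have generic fibre $D_F$. Using Tate's theorem, we identify them with a single group $D_V$.

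*Step 1: the closed fibre of $D_i$ is defined over $k$.* Write $R=W[[x_j:j\ne i]]$, and let $s_i:\operatorname{Spec}L\to U$ be the point at which these $d$ variables vanish.

The complement of $U$ lies in the zero locus of $(p,h)$ for some $h\in R\setminus pR$. As $k$ is infinite, there are $c_j\in W$ such that the lowest homogeneous part of $h \bmod p$ does not vanish at $(c_j \bmod p)_{j\neq i}$. The $W$-homomorphism $R\to W[[t]]$ given by $x_j\mapsto c_jt$ for $j\ne i$ then sends the punctured spectrum of $W[[t]]$ into $U$. Applying Corollary 3.2 and setting $t=0$, we find a $p$-divisible group $E_i$ over $W$ with generic fibre $s_i^*D$.

The generic point of $\operatorname{Spec}C_i$ lies in $U_i$, and its map to $U$ factors through $s_i$. Hence $(D_i)_{C_i}$ and $(E_i)_{C_i}$ have isomorphic generic fibres. By Tate's theorem they are isomorphic. In particular, $(E_{i,k})_{\kappa_i}\cong(D_i)_{\kappa_i}$.

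*Step 2: construction of a group over $R$.* Put $E:=E_{0,k}$. Step 1 gives isomorphisms
$$E_\kappa\cong(D_V)_\kappa\cong(E_{i,k})_\kappa .$$
By Lemma 2.3, the composite comes from an isomorphism $E\cong E_{i,k}$. We thus obtain isomorphisms $\varepsilon_i:E_{\kappa_i}\cong(D_i)_{\kappa_i}$ that all induce the same isomorphism $\varepsilon:E_\kappa\cong(D_V)_\kappa$.

Let $\mathcal E$ over $\Lambda$ be the universal deformation of $E$. The deformation $((D_i)_{\widehat R_i},\varepsilon_i)$ is classified by a homomorphism $\varphi_i:\Lambda\to\widehat R_i$. The composite of $\varphi_i$ with $\widehat R_i\subset\widehat V$ classifies $((D_V)_{\widehat V},\varepsilon)$, so it does not depend on $i$. By Lemma 3.4, all the $\varphi_i$ come from a single homomorphism $\varphi:\Lambda\to R$.

Let $D':=\varphi^*\mathcal E$. We have isomorphisms of deformations $\alpha_i:D'_{\widehat R_i}\cong(D_i)_{\widehat R_i}$. By the uniqueness in 2.1(c), they all induce the same isomorphism $\alpha$ over $\widehat V$.

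*Step 3: $D'$ extends $D$.* Fix $n$. Let $M$, $M_i$, $M_V$, and $M'$ be the rings of global functions on the $p^n$-torsion of $D$, $D_i$, $D_V$, and $D'$, respectively. The first three are subrings of $M\otimes_RF$, which is the algebra of $D_F[p^n]$. Sections of a vector bundle on $\operatorname{Spec}R_i$ extend from $U_i$, so $M\subset M_i\subset M_V$.

The $R$-module $M'$ is finite free. By Lemma 3.4 we therefore have, inside $M'\otimes_R\widehat V$,
$$\alpha^*(M)\subset\bigcap_{i=0}^d\,(M'\otimes_R\widehat R_i)=M'.$$
Thus the isomorphism of Hopf algebras over $\operatorname{Frac}\widehat V$ given by $\alpha^*$ carries $M\otimes_RF$ into $M'\otimes_RF$. In other words, it is defined over $F$. As this holds for all $n$, the generic fibre of $\alpha$ descends to an isomorphism $D'_F\cong D_F$. By Tate's theorem, $D'_U\cong D$. $\square$

We now turn to abelian schemes. Fix integers $g,\delta\ge1$ and an integer $N\ge3$ prime to $p$. Let $\mathcal M$ be the quasi-projective moduli scheme over $\mathbb Z_{(p)}$ of $g$-dimensional abelian schemes with a polarization of degree $\delta^2$ and a level $N$ structure (see [MFK, 7.9 and the remark after it]). We use three more classical results.

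- *Zariski–Nagata purity* [G, X.3.3]. On a regular scheme, finite étale covers extend uniquely across closed subsets of codimension at least $2$.
- *The Néron–Ogg–Shafarevich criterion* [ST, Thm. 1]. An abelian variety over $L$ has good reduction if its $\ell$-adic Tate module is unramified for some prime $\ell\ne p$. Its polarizations and level $N$ structures then extend over $W$ as well.
- *The Serre–Tate theorem* [K, 1.2.1], in the following form. Let $m\in\mathcal M(k)$ have underlying polarized abelian variety $(A_m,\lambda_m)$. Then $\widehat{\mathcal O}_{\mathcal M_W,m}$ is the universal deformation ring of the pair $(A_m,\lambda_m)[p^\infty]$, which consists of a $p$-divisible group and a homomorphism to its dual.

**Proposition 4.2.** *Every morphism $f:U\to\mathcal M$ extends to $\operatorname{Spec}R$.*

*Proof.* Regard $f$ as a $W$-morphism to $\mathcal M_W$, and let $(A,\lambda)$ be the polarized abelian scheme it defines. Let $s:\operatorname{Spec}L\to U$ be the point given by $\mathfrak p:=(x_1,\dots,x_d)$. For a prime $\ell\ne p$, the covers $A[\ell^n]\to U$ are trivial, by purity and because $R$ is strictly henselian. Hence $s^*A$ has good reduction, and $f\circ s$ extends to a section $\operatorname{Spec}W\to\mathcal M_W$.

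Let $m$ be the closed point of this section, and let $\operatorname{Spec}B\subset\mathcal M_W$ be an affine open neighbourhood of $m$. Then $f$ induces a homomorphism $\beta:B\to R_{\mathfrak p}$ whose reduction modulo $\mathfrak p$ takes values in $W$. As $\mathcal M$ is separated, it suffices to prove that $\beta(B)\subset R$.

Choose generators $b_1,\dots,b_r$ of the $W$-algebra $B$. Write $\beta(b_\nu)=h_\nu/h$ with $h_\nu,h\in R$ and $c:=h(0)\ne0$. Then $h_\nu(0)\in cW$. Consider the local $W$-endomorphism
$$\sigma:R\to R,\qquad x_j\mapsto cx_j\quad(1\le j\le d).$$
It is injective, so it extends to $F$, and it induces the identity on $R/\mathfrak p=W$. We have $\sigma(h)\in cR^\times$ and $\sigma(h_\nu)\in cR$. Hence $\sigma\beta$ maps $B$ into $R$. It defines a polarized abelian scheme $(A',\lambda')$ over $R$ with closed fibre $(A_m,\lambda_m)$ and generic fibre $\sigma^*(A_F,\lambda_F)$.

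By Proposition 4.1 and Tate's theorem, $(A,\lambda)[p^\infty]$ extends to a pair $(D,\lambda_D)$ over $R$. By Tate's theorem again,
$$(A',\lambda')[p^\infty]\cong\sigma^*(D,\lambda_D). \tag{3}$$
Since $\sigma$ is the identity on $k$, the closed fibre of (3) makes $(D,\lambda_D)$ a deformation of $(A_m,\lambda_m)[p^\infty]$. With this structure, (3) is an isomorphism of deformations.

By the Serre–Tate theorem, the deformation $(D,\lambda_D)$ gives a homomorphism
$$\gamma:B\to\widehat{\mathcal O}_{\mathcal M_W,m}\to R,$$
and (3) says that $\sigma\beta=\sigma\gamma$. As $\sigma$ is injective, $\beta=\gamma$. Thus $\beta(B)\subset R$. $\square$

**Conclusion 4.3.** Let $Y$ be as in Theorem 1.2, and let $U\subset Y$ be large. For $y\in Y\setminus U$, formal smoothness implies that $\mathcal O_{Y,y}$ is flat over $O$ with regular closed fibre (see [Ma, Sec. 28]). Since $e=1$, this fibre is $\mathcal O_{Y,y}/(p)$, and so $\mathcal O_{Y,y}$ is unramified. Choose $\mathcal O_{Y,y}\to R$ as in (1). The preimage of $U$ in $\operatorname{Spec}R$ is large. Proposition 4.1 and Lemma 2.4 now show that $Y$ is $p$-healthy regular.

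Let $A$ be an abelian scheme over $U$. Over a normal noetherian base, homomorphisms of abelian schemes extend uniquely from dense open subschemes [FC, I.2.7]. So local extensions of $A$ glue, and we may assume that $Y$ is affine and connected. As $U$ is normal, $A$ has a polarization [R1, XI.1.4].

By purity, the finite étale cover of $U$ that parametrizes level $N$ structures on $A$ extends to a finite étale cover $Y'\to Y$. Suppose that the pull-back of the polarized abelian scheme $A$ extends to $Y'$. Then its descent datum extends by [FC, I.2.7], and the polarization makes this datum effective. Replacing $Y$ by the connected components of $Y'$, we may therefore assume that $A$ is defined by a morphism $f:U\to\mathcal M$.

Take $y\in Y\setminus U$ and $\mathcal O_{Y,y}\to R$ as above. By Proposition 4.2, the pull-back of $f$ extends to $\operatorname{Spec}R$. As $R$ is local, this extension factors through an affine open subscheme $\operatorname{Spec}B$ of $\mathcal M$. The image of $B$ lies in $R\cap\operatorname{Frac}(\mathcal O_{Y,y})$, which equals $\mathcal O_{Y,y}$ by faithful flatness. Since $B$ is of finite type over $\mathbb Z_{(p)}$, the rational map $f$ is defined in a neighbourhood of $y$.

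As $\mathcal M$ is separated, $f$ therefore extends to $Y$. The pull-back of the universal abelian scheme extends $A$. So $Y$ is healthy regular, and Theorem 1.2 is proved. $\square$
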